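\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal Input-Length Bounds for Amplifying Weak One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao's direct product turns a function on $n$ bits that is hard to invert on a $\delta$ fraction of its inputs into one that is hard to invert with probability $\epsilon$, using $O((n/\delta)\log(1/\epsilon))$ input bits. We prove that this length is optimal for fully black-box amplification under any one of three conditions: additional correct answers from the inverter never harm the reduction; the output of the construction determines its oracle answers; or the construction makes at most about $n/\delta$ queries, up to a logarithmic factor. We also prove the bound $\Omega(n/\delta)$ for all reductions that call the inverter at most $n/(400\epsilon)$ times. The bounds hold for every inverse-polynomial $\delta$, for adaptive constructions, and with unlimited public randomness. The earlier bounds were of order $n+\log(1/\epsilon)$ in general and $1/\delta$ for non-adaptive direct products. Amplifiers that meet none of our conditions are not ruled out.
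\end{abstract}

{\it Keywords:} One-way function; hardness amplification; black-box reduction; input length; security preservation; public randomness

\section{Main result}

A one-way function is weak if efficient algorithms fail to invert it on a noticeable fraction of the inputs, and strong if they fail on almost all inputs. Yao \cite{yao} showed that many independent copies of a weak one-way function form a strong one. Security is measured against the input length, so the longer input makes the new function much less secure for its size. Whether this loss is necessary has been open since the work of Goldreich et al.\ \cite{gilvz}; see \cite{bckr}. We show that it is necessary for several broad classes of black-box proofs. The result is stated here, and its background is given in Section \ref{sec:motivation}.

Let $f:\{0,1\}^n\to\{0,1\}^n$. A \textit{construction} is a deterministic algorithm $g$ that takes $w\in\{0,1\}^s$, makes at most $q$ possibly adaptive queries to $f$, and outputs a string $g^f(w)$. We call $w$ a \textit{solution} of $z$ if $g^f(w)=z$. An \textit{inverter} is a function $A$ from strings to $\{0,1\}^s\cup\{\bot\}$. Its \textit{success} is the probability, for uniform $w$, that it returns a solution of $g^f(w)$. A \textit{reduction} is a randomized algorithm $R$ that makes at most $T$ calls to $f$ and $A$, of which at most $T_A$ are calls to $A$. The pair $(g,R)$ is a $(\delta,\epsilon)$-\textit{amplifier} if, for every $f$ and every $A$ with success at least $\epsilon$,
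\begin{align*}
\PP\left(f\big(R^{f,A}(f(x))\big)=f(x)\right)\geq 1-\delta,
\end{align*}
where $x$ is uniform. This is the fully black-box model of \cite{rtv,ltw}. The running times of $g$ and $R$ are not restricted, and neither receives advice about $f$ or $A$.

An inverter is \textit{sound} if each of its answers is a solution or $\bot$. It \textit{extends} $A$ if it agrees with $A$ wherever $A\neq\bot$. We call $R$ \textit{monotone} if the following holds for all $f$, $y$ and all values of its coins: whenever $R$ finds a preimage of $y$ using a sound inverter, it also finds one using any sound extension of that inverter. Yao's reduction is monotone. So is any reduction that chooses its calls without looking at earlier answers and searches each solution it receives for a preimage.

We call $g$ \textit{transparent} if the list of answers it receives from $f$ is a fixed function of its output. An example is $g^f(w)=(f(x_1),\ldots,f(x_q))$, where $x_j$ may depend arbitrarily on $w$ and on the earlier answers.

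\begin{theorem}[Main result]\label{thm:main}
Let $n$ be sufficiently large, let $\delta\leq 1/10$, and let $q,T,1/\delta,1/\epsilon\in[1,2^{n/100}]$. Every $(\delta,\epsilon)$-amplifier satisfies\footnote{Logarithms are natural unless a base is shown.}
\begin{align}
s\geq \frac{n}{8\delta}\log\frac{1}{200\,\epsilon\max\{1,T_A/n\}}. \label{main1}
\end{align}
Furthermore,
\begin{align}
s\geq \frac{n}{8\delta}\log\frac{1}{200\,\epsilon} \label{main2}
\end{align}
if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $R$ is monotone;
\item $g$ is transparent;
\item $q\leq n/(400\,\delta\log_2 L)$, where $L=nqT/(\delta\epsilon)$.
\end{enumerate}
\end{theorem}

We make three comments. First, \eqref{main2} matches Yao's construction up to a constant factor, simultaneously in $n$, $\delta$ and $\epsilon$. Second, \eqref{main1} and case (a) assume nothing about the structure of the construction, while cases (b) and (c) assume nothing about the structure of the reduction. Third, the theorem does not settle the question for all fully black-box amplifiers. When $\epsilon\leq1/400$, an amplifier with $s=o(n/\delta)$ would have to violate (a), (b) and (c) together, and call the inverter more than $n/(400\epsilon)$ times. We know of no such amplifier, but we do not exclude one.

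\section{Motivation and related work}\label{sec:motivation}

Short inputs suffice when $f$ has additional structure. For inverse-polynomial $\delta$, Goldreich et al.\ \cite{gilvz} achieved length $O(n)$ for permutations. Haitner, Harnik and Reingold \cite{hhr} achieved $O(n\log n)$ for regular functions of unknown regularity. Herzberg and Luby \cite{hl} introduced the setting in which a construction may also use public random bits that are not counted in its length. For arbitrary $f$, no black-box construction shorter than Yao's is known.

The general lower bound is due to Lin, Trevisan and Wee.

\begin{theorem}[\cite{ltw}]\label{thm:old}
A fully black-box $(\delta,\epsilon)$-amplifier has $q=\Omega(\delta^{-1}\log(1/\epsilon))$ and $s\geq n+\Omega(\log(1/\epsilon))-O(\log q)$, even if it is only required to work for permutations.
\end{theorem}

The bound on $q$ is optimal, but the bound on $s$ does not grow with $1/\delta$. In view of \cite{gilvz}, a bound like \eqref{main2} cannot be proved with permutations. Brzuska, Couteau, Karanko and Rohrbach \cite{bckr} proved $s=\Omega(1/\delta)$ for direct product constructions, in which the queries are computed from $w$ without access to $f$. Their argument does not cover adaptive queries or arbitrary compression of the answers. For fully black-box direct products, case (b) gains a factor $n\log(1/\epsilon)$ and permits adaptivity. The other parts of Theorem \ref{thm:main} permit compression as well. Lu \cite{lu} studied a different cost, the loss in the adversary's running time. Restrictions on the reduction have also been used in recent lower bounds for pseudorandom functions \cite{adv}.

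Our argument starts from a simple count. Partition the domain at random into blocks of size about $2^{n/2}$, and suppose $f$ is constant on each block. Two evaluations of $g$ can query different points of a common block only $O(s/n)$ times, because each such coincidence costs $\Omega(n)$ bits. Now replace $f$ by a random function on a $2\delta$ fraction of the blocks, which we call hard. Keep the answers of one evaluation unchanged. Each other solution of its output escapes the hard blocks of that evaluation with probability $e^{-O(\delta s/n)}$. So, with about this probability, making these blocks constant again creates few new solutions.

A reduction needs the opposite. If it can plant a challenge $y$ in an output $z$, then many possible locations of the preimage of $y$ lead to solutions of $z$. Mapping a whole block to $y$ then multiplies the number of solutions by $2^{\Omega(n)}$. The inverter can detect this and refuse. The difficulty is that a refusal may itself carry information, and each part of Theorem \ref{thm:main} controls that information in a different way.

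Oracles that mix constant and non-constant blocks were used by Chen, G\"o\"os, Vadhan and Zhang \cite{cgvz} in a query lower bound for entropy flattening. Adversaries that return a random solution, and their analysis by changing the function at the challenge, go back to Simon \cite{simon}; see also \cite{hhrs}.

Section \ref{sec:blocks} defines the random function and proves the counting estimate. Section \ref{sec:proof} constructs the inverters. Section \ref{sec:public} treats public randomness, and Section \ref{sec:application} gives the matching upper bound and the consequence for security preservation.

\section{A random function with two kinds of blocks}\label{sec:blocks}

In this section and the next, the parameters are as in Theorem \ref{thm:main}. By storing answers and appending dummy queries, we may assume that $g$ always makes exactly $q$ distinct queries. Similarly, $R$ makes exactly $T_A$ distinct calls to $A$. Put
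\begin{align*}
N=2^n,\qquad M=2^{\lfloor n/2\rfloor},\qquad m=\lceil 3s/n\rceil+6,\qquad \alpha=(1-2\delta)^m.
\end{align*}
Since $\log(1-2\delta)\geq-2.5\delta$ and $m\leq 3s/n+7$,
\begin{align}
\alpha\geq \tfrac16\, e^{-8\delta s/n}. \label{alpha}
\end{align}

Choose independent uniformly random functions
\begin{align*}
\beta:\{0,1\}^n\to[M],\qquad c:[M]\to\{0,1\}^n,\qquad \phi:\{0,1\}^n\to\{0,1\}^n.
\end{align*}
The sets $\beta^{-1}(u)$ are the \textit{blocks}, and $D(x)$ is the block containing $x$. Each label $u\in[M]$ is independently declared \textit{hard} with probability $2\delta$, and is \textit{easy} otherwise. Blocks and points inherit the type of their label. Let $\Xi$ be the set of hard labels, let $H=\beta^{-1}(\Xi)$, and define
\begin{align*}
f(x)=\begin{cases}\phi(x) & \text{if } x\in H,\\ c(\beta(x)) & \text{if } x\notin H.\end{cases}
\end{align*}
Let $V=V(f)$ be the set of $x\in H$ that are the only preimage of $f(x)$.

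Our inverters are random and may depend on $\beta$, $\Xi$ and $f$. The \textit{exposure} of such an inverter is $\PP(x\in V,\ R^{f,A}(f(x))=x)$, where $x$ is uniform and the probability is over all random choices.

\begin{lemma}\label{lem:criterion}
If a random inverter has mean success at least $2\epsilon$ and exposure at most $\delta\epsilon/20$, then $(g,R)$ is not a $(\delta,\epsilon)$-amplifier.
\end{lemma}
\begin{proof}
The success is at least $\epsilon$ with probability at least $\epsilon$. By Markov's inequality, the exposure conditional on $(H,f,A)$ exceeds $\delta/8$ with probability at most $2\epsilon/5$. By Lemma \ref{lem:unique} in the appendix, $|V|<5\delta N/4$ with probability at most $224/(\delta^2M)<\epsilon/2$. Hence there is a pair $(f,A)$ with success at least $\epsilon$ for which $R$ fails with probability at least $5\delta/4-\delta/8>\delta$.
\end{proof}

Let $Z(F,z)$ be the number of solutions of $z$ when the oracle is $F$. For case (c) we need a smoothed version of this count. Fix an integer $h\geq0$ with $(q+1)^h\leq 2^n$. A \textit{run} consists of an input $w'$, a set $U\subseteq[q]$ with $|U|\leq h$, and a string in $\{0,1\}^n$ for each $j\in U$. Its weight is $N^{-|U|}$. To evaluate the run under $F$, we answer the $j$th query of $g(w')$ by the prescribed string if $j\in U$, and by $F$ otherwise. In the latter case the run \textit{reads} the queried point. Let $\Phi(F,z)$ be the total weight of the runs with output $z$. Then $\Phi\geq Z$, with equality when $h=0$, and
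\begin{align}
\sum_z\Phi(F,z)\leq 2^s(q+1)^h. \label{total}
\end{align}

Let $w$ be uniform and $z=g^f(w)$. Write $x_1,\ldots,x_q$ for the queries and $y_1,\ldots,y_q$ for the answers. Call $w$ \textit{separated} if the blocks $D(x_j)$ are distinct. In that case call these blocks \textit{special}, and let $f^*$ equal $y_j$ on $D(x_j)$ for each $j$, and equal $f$ elsewhere.

\begin{lemma}\label{lem:survive}
Let $\mathcal F$ be generated by $w$, its queries and answers, $\beta$, and $f^*$ when it is defined. There is an event $E\in\mathcal F$ of probability at least $1-q^2/M-2^{1-n}$ on which $w$ is separated and the following holds conditionally on $\mathcal F$. The special blocks are hard independently with probability $2\delta$, and
\begin{align*}
\Phi(f,z)\geq \tfrac12X\,\Phi(f^*,z),
\end{align*}
where $X\in[0,1]$ is a decreasing function of the set of hard special blocks and $\EE[X\mid\mathcal F]\geq\alpha$.
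\end{lemma}
\begin{proof}
Fix $w$, answers $y_1,\ldots,y_q$, which determine $x_1,\ldots,x_q$, and distinct labels $u_1,\ldots,u_q$. Consider the following variables: all types, the values of $\beta$ and $\phi$ outside $\{x_j\}$, and the values of $c$ outside $\{u_j\}$. Whatever their values are, the event that $\beta(x_j)=u_j$ and $f(x_j)=y_j$ for all $j$ has probability $(MN)^{-q}$. Conditioning on this event therefore leaves their joint law unchanged. Summing over the answers and labels also shows that $w$ is separated with probability at least $1-q^2/M$.

Condition on one such event. The function $f^*$ does not involve the types of the special blocks, so these types are independent of $\beta$ and $f^*$.

Evaluate a fixed run under $f^*$. A \textit{contact} is a read of a point that lies in a special block but not in $\{x_j\}$. Reveal $\beta$ only at the points that are read. Each read is then a contact with conditional probability at most $q/M$. So the run has $m$ or more contacts with probability at most
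\begin{align*}
\binom qm\left(\frac qM\right)^m\leq\left(\frac{q^2}{M}\right)^m\leq2^{-nm/3}\leq 2^{-s-2n}.
\end{align*}
By \eqref{total}, the expected total weight of such runs is at most $2^{-n}$. Let $E$ be the event that $w$ is separated and this weight is at most $1/2$. Markov's inequality gives the stated bound on $\PP(E)$.

The input $w$ shows that $\Phi(f^*,z)\geq1$. Hence, on $E$, the runs with output $z$ and fewer than $m$ contacts have weight at least $\Phi(f^*,z)/2$. Let $X$ be the fraction of this weight carried by runs whose contacts all lie in easy blocks. Then $X$ is decreasing and has conditional mean at least $\alpha$. The functions $f$ and $f^*$ differ only at points of hard special blocks outside $\{x_j\}$. Each run counted by $X$ therefore has output $z$ under $f$ as well.
\end{proof}

Write $F[D\to y]$ for the function that equals $y$ on $D$ and $F$ elsewhere, and put $F^{(x)}=F[D(x)\to F(x)]$. Call a solution $w$ of $z$ \textit{good} for $f$ if it is separated and each of its hard queries $x$ satisfies
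\begin{align}
\Phi(f^{(x)},z)\leq\frac8\alpha\,\Phi(f,z). \label{good}
\end{align}

\begin{lemma}\label{lem:good}
A uniform $w$ is good with probability at least $\alpha/2-2^{-n/3}$. If $4\delta q\leq h+1$, then it is good and makes at most $h$ hard queries with probability at least $\alpha/4-2^{-n/3}$.
\end{lemma}
\begin{proof}
On $E$ we have $\PP(X\geq\alpha/2\mid\mathcal F)\geq\alpha/2$, and $X\geq\alpha/2$ implies $\Phi(f^*,z)\leq(4/\alpha)\Phi(f,z)$. If $4\delta q\leq h+1$, Markov's inequality shows that at most $h$ special blocks are hard with conditional probability at least $1/2$. Both events are decreasing in independent variables. By Harris's inequality \cite{blm}, their intersection has conditional probability at least $\alpha/4$.

It remains to compare $f^{(x_j)}$ with $f^*$. Given $\Xi$, $H$, $f$ and $w$, the labels of the points of $H$ are independent and uniform on $\Xi$. Fix $j$ with $x_j\in H$, and condition also on the set $D(x_j)$ and its label. This determines $f^{(x_j)}$. The labels on $H\setminus D(x_j)$ remain independent and uniform on the other $|\Xi|-1$ hard labels.

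Call a run \textit{spoiled} if, under $f^{(x_j)}$, it reads a point $x\in H\setminus D(x_j)$ that shares a block with some $x_i\neq x$. If $|\Xi|-1\geq\delta M$, a fixed run is spoiled with probability at most $q^2/(\delta M)$. Spoiled runs then carry more than half of $\Phi(f^{(x_j)},z)$ with probability at most $2q^2/(\delta M)$. When $w$ is separated, an unspoiled run has the same output under $f^*$.

By Chebyshev's inequality, $\PP(|\Xi|-1<\delta M)\leq8/(\delta M)$. So, outside an event of probability $(2q^3+8)/(\delta M)$, a separated $w$ has $\Phi(f^{(x_j)},z)\leq2\Phi(f^*,z)$ for all hard $x_j$. This probability and $\PP(E^c)$ sum to less than $2^{-n/3}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove four statements, one for each part of Theorem \ref{thm:main}, by constructing inverters that satisfy Lemma \ref{lem:criterion}. We begin with an inverter that samples a solution and refuses if it is not good. It handles monotone reductions and reductions with few calls. We then treat transparent constructions. The last and most delicate case is (c), where the whole distribution of each answer must be insensitive to the challenge. Throughout we assume
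\begin{align}
\alpha\geq30\epsilon. \label{assume}
\end{align}
In particular, $\alpha\geq2^{-n/100}$ and $8/\alpha\leq1/\epsilon$.

Let $y$ be a uniform string, independent of everything else. For any function $F$, let $F_x$ be $F$ with its value at $x$ replaced by $y$. Given $\beta$ and $\Xi$, the function $f_x$ has the same law as $f$ for each $x\in H$. If $A_x$ denotes the inverter built from $(\beta,\Xi,f_x)$, the exposure therefore equals
\begin{align}
\frac1N\,\EE\,\#\left\{x\in H:\ x\in V(f_x),\ R^{f_x,A_x}(y)=x\right\}. \label{plant}
\end{align}
When estimating \eqref{plant}, we fix $\beta$, $\Xi$, $f$, $y$ and the coins of $R$.

For the first inverter take $h=0$, so that $\Phi=Z$, and put $\theta=6\epsilon/\alpha\leq1/5$. Independently for each $z$, choose a uniformly random ordering of $\{0,1\}^s$ and a bit $\xi_z$ with mean $\theta$. Let $A(z)$ be the first solution of $z$ if it exists, is good, and $\xi_z=1$. Otherwise let $A(z)=\bot$. The first solution of $g^f(w)$ is uniform when $w$ is uniform. So Lemma \ref{lem:good} gives mean success at least $\theta\alpha/3=2\epsilon$.

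Use the same orderings and bits for every $A_x$. Let $S(z)$ be the first solution of $z$ for $f$, or $\bot$ if there is none. Say that $z$ is \textit{critical} for $x\in H$ if $S(z)$ queries $x$, or if the first solution of $z$ for $f_x$ is good for $f_x$ and queries $x$. This property depends only on the ordering attached to $z$.

\begin{lemma}\label{lem:critical}
For each $z$, the expected number of $x\in H$ for which $z$ is critical is at most $q+M/\epsilon$. If $z$ is not critical for $x$, then $S(z)$ is either $\bot$ or a solution for $f_x$, and $A_x(z)\in\{S(z),\bot\}$.
\end{lemma}
\begin{proof}
The input $S(z)$ queries at most $q$ points. For the second kind of criticality, fix a hard block $D$. For $x\in D$, let $W_x$ be the set of solutions of $z$ for $f_x$ that are good and query $x$. A member of $W_x$ queries no other point of $D$. It is therefore a solution for $f[D\to y]$, and under that oracle its only query in $D$ is $x$. Hence the sets $W_x$ are disjoint and
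\begin{align}
\sum_{x\in D}|W_x|\leq Z(f[D\to y],z). \label{disjoint}
\end{align}
Note that $(f_x)^{(x)}=f[D\to y]$. If $W_x$ is non-empty, \eqref{good} shows that the first solution for $f_x$ lies in $W_x$ with probability
\begin{align*}
\frac{|W_x|}{Z(f_x,z)}\leq\frac8\alpha\cdot\frac{|W_x|}{Z(f[D\to y],z)}.
\end{align*}
By \eqref{disjoint}, the sum over $x\in D$ is at most $8/\alpha\leq1/\epsilon$. Summing over the blocks proves the first claim.

Suppose $z$ is not critical for $x$. If $S(z)\neq\bot$, it does not query $x$, so it is a solution for $f_x$. If $A_x(z)\neq\bot$, it does not query $x$ either, so it is a solution for $f$. In that case each of $A_x(z)$ and $S(z)$ comes no later than the other, and they are equal.
\end{proof}

For $e\in\{0,1\}^{T_A}$, let $R_e$ be the execution of $R(y)$ with oracle $f$ in which the $j$th call $z_j$ is answered by $S(z_j)$ if $e_j=1$, and by $\bot$ otherwise. Call $x\in H$ \textit{exceptional} for $e$ if $R_e$ queries $f$ at $x$, outputs $x$, or makes a call that is critical for $x$. Each call $z_j$ is determined by the orderings attached to the earlier calls, which are different strings. Lemma \ref{lem:critical} therefore gives
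\begin{align}
\frac1N\,\EE\,\#\{x: x\text{ is exceptional for }e\}\leq\frac{1+T(q+M/\epsilon)}{N}\leq2^{-0.47n}. \label{exceptional}
\end{align}

\begin{theorem}[Monotone reductions]\label{thm:monotone}
If \eqref{assume} holds and $R$ is monotone, then $(g,R)$ is not a $(\delta,\epsilon)$-amplifier.
\end{theorem}
\begin{proof}
Extend $A_x$ to a sound inverter $A_x^+$ by answering $S(z)$ whenever $A_x(z)=\bot$ and $S(z)$ is a solution for $f_x$. By Lemma \ref{lem:critical}, $A_x^+(z)=S(z)$ unless $z$ is critical for $x$.

Suppose $x$ is not exceptional for $e=(1,\ldots,1)$. Then $R^{f_x,A_x^+}(y)$ coincides with $R_e$ and does not output $x$. If also $x\in V(f_x)$, this execution fails to invert $y$. By monotonicity, $R^{f_x,A_x}(y)$ fails too. By \eqref{plant} and \eqref{exceptional}, the exposure is at most $2^{-0.47n}\leq\delta\epsilon/20$, and Lemma \ref{lem:criterion} applies.
\end{proof}

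\begin{theorem}[Reductions with few calls]\label{thm:calls}
If $\alpha\geq30\epsilon\max\{1,T_A/n\}$, then $(g,R)$ is not a $(\delta,\epsilon)$-amplifier.
\end{theorem}
\begin{proof}
Call $e$ \textit{feasible} if the calls of $R_e$ satisfy $\xi_{z_j}=1$ whenever $e_j=1$. The execution $R_e$ does not depend on the bits $\xi_z$. Given the orderings, $e$ is therefore feasible with probability $\theta^{|e|}$, where $|e|$ is the number of ones in $e$.

Suppose $R^{f_x,A_x}(y)$ outputs $x$. Follow this execution until it first queries $f$ at $x$, makes a call critical for $x$, or ends. By Lemma \ref{lem:critical}, each earlier call $z$ was answered by $\bot$, or by $S(z)$ with $\xi_z=1$. Let $e$ mark the earlier calls whose answers were not $\bot$, and set its other coordinates to zero. Then $e$ is feasible and $x$ is exceptional for $e$.

The hypothesis gives $\theta T_A\leq n/5$. By \eqref{exceptional}, the exposure is at most
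\begin{align*}
\sum_e\theta^{|e|}\,2^{-0.47n}=(1+\theta)^{T_A}\,2^{-0.47n}\leq \exp(n/5)\,2^{-0.47n}\leq2^{-0.18n}\leq\frac{\delta\epsilon}{20}.
\end{align*}
Lemma \ref{lem:criterion} applies.
\end{proof}

For a transparent construction, the inverter needs to know only the block in which each hard preimage lies.

\begin{theorem}[Transparent constructions]\label{thm:transparent}
If \eqref{assume} holds and $g$ is transparent, then $(g,R)$ is not a $(\delta,\epsilon)$-amplifier.
\end{theorem}
\begin{proof}
Let $I$ consist of $\beta$, $\Xi$, $V$, the values of $f$ outside $V$, and the sets $f(V\cap D)$ for all blocks $D$. Call a pair $(x,v)$ \textit{plausible} if $x\notin V$ and $v=f(x)$, or if $x\in V$ and $v\in f(V\cap D(x))$. This is determined by $I$.

Given $z$, recover the list of answers. Here we use the original $g$; the dummy queries do not affect its output. Let $W(z)$ be the set of inputs on which $g$, when fed this list, outputs $z$ and produces only plausible query--answer pairs. It contains all solutions of $z$. Let $A(z)$ be a uniform element of $W(z)$, or $\bot$ if the set is empty.

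Given $I$ and $A$, the restrictions of $f$ to the sets $V\cap D$ are independent uniform bijections onto their images. With $T$ queries and one guess, the preimage of a given value in $f(V\cap D)$ is found with probability at most $(T+1)/|V\cap D|$. So the exposure is at most $(T+1)M/N\leq\delta\epsilon/20$.

For the success, use the notation of Lemma \ref{lem:survive} with $h=0$. By the first paragraph of its proof, the following event has probability at most $N(q/M)(q/N)=q^2/M$: the input $w$ is separated, and some point $x\notin\{x_j\}$ of a special block has $\phi(x)\in\{y_1,\ldots,y_q\}$. Assume that $E$ holds and this event does not.

We claim that each plausible pair $(x,y_j)$ has $f^*(x)=y_j$. If $x\in V$, the only preimage of $y_j$ lies in $D(x)$, so $D(x)=D(x_j)$. If $x\notin V$, then $f(x)=y_j$, and our assumption gives $f^*(x)=f(x)$. This proves the claim, and hence $|W(z)|\leq Z(f^*,z)$. Thus $A(z)$ is a solution with probability at least $Z(f,z)/Z(f^*,z)\geq X/2$. The mean success is at least $\alpha/2-2^{-n/3}\geq2\epsilon$, and Lemma \ref{lem:criterion} applies.
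\end{proof}

We turn to case (c). From now on let
\begin{align*}
h=\left\lfloor\frac{n}{100\log_2L}\right\rfloor,\qquad K=2^{n/10}.
\end{align*}
Then $(q+1)^h\leq L^h\leq2^{n/100}$, and condition (c) gives $4\delta q\leq h+1$. Let $\Psi(F,z)$ be the sum of $(L/N)^{|U|}$ over the runs that, under $F$, have output $z$, make at most $h$ queries in $H$, and use prescribed answers only at queries in $H$. Clearly $\Psi\leq L^h\Phi$. The factor $L$ makes this count stable when one value of the oracle is changed.

\begin{lemma}\label{lem:stable}
For every $F$, $y$ and $z$,
\begin{align*}
\sum_{x\in H}\big(\Psi(F_x,z)-\Psi(F,z)\big)_+&\leq\frac{hN}{L}\,\Psi(F,z),\\
\sum_{x\in H}\big(\Psi(F,z)-\Psi(F_x,z)\big)_+&\leq h\,\Psi(F,z).
\end{align*}
\end{lemma}
\begin{proof}
A run that does not read $x$ contributes equally to $\Psi(F,z)$ and $\Psi(F_x,z)$. Each run counted by $\Psi(F,z)$ reads at most $h$ points of $H$, which gives the second inequality.

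Now take a run counted by $\Psi(F_x,z)$ that reads $x$ at step $j$. Add $j$ to $U$ and prescribe the answer $y$ there. The new run is counted by $\Psi(F,z)$, and its contribution is $L/N$ times that of the old one. The point $x$ and the old run can be recovered from the new run and $j$. There are at most $h$ choices of $j$, which gives the first inequality.
\end{proof}

Call a solution $w$ of $z$ \textit{admissible} if it is separated and makes at most $h$ hard queries. There are at most $\Psi(f,z)$ admissible solutions. For each of them put
\begin{align*}
d(w)=\Psi(f,z)+\sum_{x'\text{ a hard query of }w}\Psi(f^{(x')},z),\qquad a(w)=\frac1{d(w)}.
\end{align*}
Put $a(w)=0$ for all other $w$, and $a(\bot)=1/K$. Independently for each $z$, draw $A(z)$ with probabilities proportional to $a$. Write $\sigma=\sum_wa(w)$, where the sum excludes $\bot$. Let $d_x$ and $a_x$ be the corresponding quantities for $f_x$, and let $\Delta_x(z)$ be the total variation distance between the laws of $A(z)$ and $A_x(z)$.

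\begin{lemma}\label{lem:tv}
For all $\beta$, $\Xi$, $f$, $y$ and $z$,
\begin{align*}
\sum_{x\in H}\Delta_x(z)\leq\frac{2hN}{L}+5h+K(M+4h).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:stable}, at most $2h$ points $x$ have $\Psi(f_x,z)<\Psi(f,z)/2$. For these we use $\Delta_x(z)\leq1$, and we omit them from the sums below. For the other points we use
\begin{align}
\Delta_x(z)\leq\frac{\sum_w|a_x(w)-a(w)|}{\sigma+1/K}. \label{normalize}
\end{align}
An input queries $x$ under $f$ if and only if it does so under $f_x$. We split the pairs $(x,w)$ accordingly.

Consider first the pairs in which $w$ queries $x$. The terms $a(w)$ sum to at most $h\sigma$. If $x$ lies in the block $D$ and $a_x(w)>0$, then $a_x(w)\leq1/\Psi(f[D\to y],z)$. As in \eqref{disjoint}, these inputs $w$ are distinct for distinct $x\in D$, and each is counted by $\Psi(f[D\to y],z)$. So the terms $a_x(w)$ sum to at most $1$ for each block, and to at most $M$ in all.

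Now consider the pairs in which $w$ does not query $x$. Then $w$ is admissible for both oracles or for neither, and we may assume the former. For a hard query $x'$ of $w$, the function $(f_x)^{(x')}$ equals $f^{(x')}$ if $x\in D(x')$, and equals $(f^{(x')})_x$ otherwise. Applying Lemma \ref{lem:stable} to each term of $d=d(w)$ gives
\begin{align*}
\sum_x(d_x-d)_+\leq\frac{hN}{L}\,d,\qquad \sum_x(d-d_x)_+\leq hd.
\end{align*}
If $d_x\geq d/2$, then $|1/d_x-1/d|\leq2|d_x-d|/d^2$. Such pairs contribute at most $2(hN/L+h)\sigma$ in all. For each $w$, at most $2h$ points have $d_x<d/2$, and for them
\begin{align*}
|a_x(w)-a(w)|\leq\frac1{d_x}\leq\frac1{\Psi(f_x,z)}\leq\frac2{\Psi(f,z)}.
\end{align*}
There are at most $\Psi(f,z)$ admissible $w$, so such pairs contribute at most $4h$.

The numerators in \eqref{normalize} thus sum to at most $(2hN/L+3h)\sigma+M+4h$. Dividing by $\sigma+1/K$ and adding the $2h$ omitted points proves the lemma.
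\end{proof}

\begin{theorem}[Constructions with few queries]\label{thm:queries}
If \eqref{assume} and condition (c) hold, then $(g,R)$ is not a $(\delta,\epsilon)$-amplifier.
\end{theorem}
\begin{proof}
Let $G(z)$ be the number of solutions of $z$ that are good and admissible. By \eqref{good}, each of them has $d(w)\leq K_1\Phi(f,z)$, where $K_1=L^h(1+8h/\alpha)\leq n2^{n/50}$. If $G(z)>0$, then $\sigma\geq G(z)/(K_1\Phi(f,z))$, and so
\begin{align*}
\PP(A(z)=\bot)\leq\frac1{K\sigma}\leq\frac{K_1\Phi(f,z)}{K\,G(z)}.
\end{align*}
By \eqref{total} and Lemma \ref{lem:good}, the mean success is at least
\begin{align*}
2^{-s}\,\EE\sum_z\left(G(z)-\frac{K_1}{K}\Phi(f,z)\right)\geq\frac\alpha4-2^{-n/3}-n2^{-0.07n}\geq2\epsilon.
\end{align*}

To bound the exposure, couple $A(z)$ and $A_x(z)$ optimally, independently for each $z$. The execution $R^{f,A}(y)$ does not depend on $x$. It agrees with $R^{f_x,A_x}(y)$ unless it queries $f$ at $x$ or makes a call at which the coupling fails. Given the past, the coupling fails at a new call $z$ with probability $\Delta_x(z)$. By \eqref{plant} and Lemma \ref{lem:tv}, the exposure is at most
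\begin{align*}
\frac{T+1}{N}+\frac TN\left(\frac{2hN}{L}+5h+K(M+4h)\right)\leq\frac{2h\delta\epsilon}{nq}+2^{-n/3}\leq\frac{\delta\epsilon}{20},
\end{align*}
where we used $h\leq n/100$. Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \eqref{main1} fails, then \eqref{alpha} gives $\alpha\geq30\epsilon\max\{1,T_A/n\}$, which contradicts Theorem \ref{thm:calls}. If \eqref{main2} fails, then \eqref{alpha} gives \eqref{assume}. Cases (a), (b) and (c) then contradict Theorems \ref{thm:monotone}, \ref{thm:transparent} and \ref{thm:queries}, respectively.
\end{proof}

\section{Extension to public randomness}\label{sec:public}

In the setting of \cite{hl}, the construction computes $z=g^f(r,w)$, where $r$ is a uniform public string of any finite length and $w\in\{0,1\}^s$ is private. The inverter receives $(r,z)$ and must find $w'$ with $g^f(r,w')=z$. Its success is averaged over $r$ and $w$. The reduction may choose $r$ freely in each call. Transparency now means that $(r,z)$ determines the oracle answers.

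\begin{theorem}[Bounds for the private input]\label{thm:public}
Theorem \ref{thm:main} holds for constructions with public randomness, with $s$ the length of the private input alone.
\end{theorem}
\begin{proof}
The law of $f$ does not depend on the construction. For each $r$, build the inverter of Section \ref{sec:proof} for $g(r,\cdot)$, with independent random choices for different pairs $(r,z)$. Its mean success is at least $2\epsilon$ for every $r$, and hence on average. Lemmas \ref{lem:critical} and \ref{lem:tv} concern a single call, so they hold for each pair $(r,z)$. The inverter of Theorem \ref{thm:transparent} still depends on $f$ only through $I$. The four estimates of the exposure are therefore unchanged, and Lemma \ref{lem:criterion} applies as before.
\end{proof}

\section{Applications to security preservation}\label{sec:application}

We first determine the optimal length. The upper bound is Yao's construction \cite{yao}, analyzed by the sampling argument of Impagliazzo, Jaiswal and Kabanets \cite{ijk}. We include the short proof to show that it belongs to the classes considered here.

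\begin{proposition}\label{prop:yao}
Let $t=\lceil64\delta^{-1}\log(3/\epsilon)\rceil$. The transparent construction $g^f(x_1,\ldots,x_t)=(f(x_1),\ldots,f(x_t))$ forms a $(\delta,\epsilon)$-amplifier with a monotone reduction for which $T_A=\lceil2\epsilon^{-1}\log(2/\delta)\rceil$ and $T\leq(t+1)T_A$.
\end{proposition}
\begin{proof}
In each of $T_A$ independent trials, $R$ puts $y$ in a uniform position, fills the other positions with images of uniform points, and calls $A$. It tests whether the chosen coordinate of the answer is a preimage of $y$. This reduction is monotone.

Let $\pi(x)$ be the probability that $A$ returns a solution in one trial with $y=f(x)$. Let $B=\{x:\pi(x)<\epsilon/2\}$, and suppose that $B$ has density $b\geq\delta/2$. For a uniform tuple, let $J$ be the number of its coordinates in $B$, and let $C$ be the event that $A$ inverts its image. Then $\EE[J1_C]<tb\epsilon/2$. On the other hand, the Chernoff bound gives $\PP(J<3tb/4)\leq e^{-tb/32}\leq\epsilon/3$. So $\EE[J1_C]\geq(3tb/4)(2\epsilon/3)=tb\epsilon/2$, a contradiction. Hence $R$ fails with probability at most $\delta/2+(1-\epsilon/2)^{T_A}\leq\delta$.
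\end{proof}

\begin{corollary}[Optimal length]
Let $n$ be sufficiently large, $2^{-n/300}\leq\delta\leq1/10$ and $2^{-n/300}\leq\epsilon\leq1/400$. Consider the $(\delta,\epsilon)$-amplifiers with $q,T\leq2^{n/100}$ that satisfy (a), (b) or (c). With or without public randomness, their least input length is
\begin{align*}
\Theta\left(\frac n\delta\log\frac1\epsilon\right).
\end{align*}
\end{corollary}
\begin{proof}
For $\epsilon\leq1/400$ we have $\log(1/(200\epsilon))\geq\frac19\log(1/\epsilon)$. The lower bound follows from Theorems \ref{thm:main} and \ref{thm:public}. The amplifier of Proposition \ref{prop:yao} has $s=nt$ and $q,T=O(n^22^{n/150})$.
\end{proof}

One hopes for an amplification whose input length is a fixed polynomial in $n$, however small the inverse-polynomial $\delta$ is. This is what \cite{gilvz,hhr} achieve for regular functions. The next result excludes it for general functions in each of our four classes.

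\begin{corollary}[No fixed polynomial length]
Fix $k>0$ and let $\delta=n^{-k}$. Let $\epsilon\leq1/400$, and let $q$, $T$ and $1/\epsilon$ be bounded by polynomials in $n$. Suppose a $(\delta,\epsilon)$-amplifier satisfies (a), (b), (c), or $T_A\leq n/(400\epsilon)$. Then its private input has length at least $n^{k+1}/12$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
In each case the logarithm in \eqref{main1} or \eqref{main2} is at least $\log2$, and $(\log2)/8>1/12$.
\end{proof}

\section{Conclusion}

We have shown that the input length of Yao's direct product is optimal for monotone reductions, for transparent constructions, and for constructions with few queries. Reductions with few calls also require length $\Omega(n/\delta)$. All four bounds rest on Lemma \ref{lem:survive}: with probability about $e^{-O(\delta s/n)}$, making the hard blocks of an evaluation constant does not greatly increase the number of solutions.

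The remaining case is that of a reduction that draws information from many refusals, applied to a non-transparent construction with many queries. Our stable count $\Psi$ loses a factor $L$ for each hard query, which is why it requires condition (c). A stable count without this loss is a natural route to the general case. Another question is whether the bounds extend to reductions that receive advice about $f$.

\appendix
\section*{Appendix}

\begin{lemma}\label{lem:unique}
For sufficiently large $n$, $\PP(|V|<5\delta N/4)\leq224/(\delta^2M)$.
\end{lemma}
\begin{proof}
A fixed point $x$ is hard with probability $2\delta$. Given this, $f(x)$ is uniform and independent of the other values of $f$, of which at most $M+|H|$ are distinct. Also $\EE[\,|H|/N\mid x\in H]\leq2\delta+1/M+1/N$. Since $\delta\leq1/10$,
\begin{align*}
\frac{\EE|V|}{N}\geq2\delta\left(1-2\delta-\frac1M-\frac{M+1}{N}\right)\geq\frac{3\delta}2.
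\end{align*}

Changing the value and type of one point changes $|V|$ by at most $3$. So resampling $(\beta(x),\phi(x))$ changes $|V|$ by at most $3$, and resampling $c(u)$ and the type of $u$ changes it by at most $3|\beta^{-1}(u)|$. The Efron--Stein inequality \cite{blm} bounds the variance by half the sum of the expected squared changes. Therefore
\begin{align*}
\textnormal{Var}(|V|)\leq\frac92\left(N+\sum_u\EE|\beta^{-1}(u)|^2\right)\leq\frac92\left(2N+\frac{N^2}M\right)\leq\frac{14N^2}{M}.
\end{align*}
Chebyshev's inequality with deviation $\delta N/4$ completes the proof.
\end{proof}

\end{document}
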